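\documentclass[11pt,reqno,a4paper]{article}
\usepackage[left=3cm,right=3cm,top=2.2cm,bottom=2.2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}^2}
\newcommand{\CC}{\mathbb{S}^2}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{A Short Proof of Peng's Maximum Principle for\\ Stochastic Partial Differential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\renewcommand{\thefootnote}{}
\footnotetext{\textit{Mathematics Subject Classification (2020) ---} 93E20, 49K45, 60H15.}
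\footnotetext{\textit{Keywords and phrases ---} stochastic maximum principle, second order adjoint state, backward SPDE, heat kernel.}}

\begin{abstract}
We give a short, self-contained proof of the maximum principle of Stannat and Wessels for semilinear stochastic partial differential equations (SPDEs) on an interval, with Nemytskii coefficients, non-convex control domain, controlled diffusion and costs of quadratic growth. The singular part of the second order adjoint state is written down explicitly, and both adjoint states are paired with the exact increment of the state. The proof needs no variational equations, no mollified adjoint state and no compactness argument.
\end{abstract}

\section{Introduction}

Pontryagin's maximum principle \cite{pontryagin} is obtained by changing an optimal control on a time interval of small length $\varepsilon$. If the control acts on the diffusion coefficient of a stochastic system, this change moves the state by an amount of order $\sqrt{\varepsilon}$, so quadratic terms affect the cost at leading order. In finite dimensions, Peng \cite{peng} accounted for these terms by a second, matrix-valued adjoint state.

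Stannat and Wessels \cite{sw} carried this result over to the problem of minimizing
\begin{equation}\label{cost}
J(u):=\E\left[\int_0^T\!\!\int_\Lambda l(x^u_t(\lambda),u_t)\dd\lambda\dd t+\int_\Lambda h(x^u_T(\lambda))\dd\lambda\right],
\end{equation}
where $\Lambda$ is a bounded interval and $x^u$ solves, with Dirichlet boundary conditions,
\begin{equation}\label{state}
\mathrm{d}x^u_t=[\Delta x^u_t+b(x^u_t,u_t)]\dd t+\sigma(x^u_t,u_t)\dd W_t,\qquad x^u_0=x_0\in L^2(\Lambda).
\end{equation}
Their second order adjoint state $(P,Q)$ solves a backward SPDE on $\Lambda^2$ whose terminal value $\delta^*(h_{xx}(\bar x_T))$ is a measure on the diagonal. They expand the state by means of two variational equations, mollify the terminal value, and construct $(P,Q)$ as a weak limit. This locates $Q$ only in $H^{-1}(\Lambda^2)$, which is too weak for the limit $\varepsilon\to0$. They therefore return to the mollified equation and exchange the two limits, using a fractional Sobolev estimate and a compact embedding.

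We prove the same theorem, \cite[Theorem 7.1]{sw}, without any of these steps. Two observations make this possible.

The first is that the singular part of $P$ is explicit. With $S$ the heat semigroup on $\Lambda^2$, it is
\[
P^\circ_t=S_{T-t}\,\delta^*\big(\E[h_{xx}(\bar x_T)\mid\cF_t]\big).
\]
Because the heat kernel is non-negative, $P-P^\circ$ solves a backward SPDE with standard data. The formula also shows that $Q_t$ is a function, whose norm in $L^2(\Omega\times\Lambda^2)$ is integrable in time. Hence we can work with $(P,Q)$ itself throughout.

The second is that $p$ and $P$ can then be paired with the true increment $y=x^u-\bar x$, which gives an exact formula for $J(u)-J(\bar u)$. We change the control only where the optimal pair and the adjoint states are bounded. All errors in the formula are then controlled by one estimate, $\E\|y_t\|_{L^6}^6\le C\varepsilon^3$. Beyond basic stochastic calculus and elementary facts on the Dirichlet Laplacian, the only result we quote is the well-posedness of \eqref{state}.

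Let us place these ideas in the literature. The equation on $\Lambda^2$, the operator $\delta^*$ and the use of a tensor square in the duality relation are taken from \cite{sw}. To our knowledge, that paper contains the only previous proof of the theorem; its sequel \cite{sw2} also relies on the mollified adjoint state. Guatteri and Tessitore \cite{gt} used the smoothing of the semigroup to solve operator-valued backward equations. Fuhrman, Hu and Tessitore \cite{fht2} used a Hilbert--Schmidt bound on the semigroup to make the martingale term of a first order adjoint equation integrable in time in a stronger norm. Our bound on $Q$ is of this kind. We have not seen the explicit splitting, combined with positivity, used for this problem.

Exact increment formulas go back to Rozonoer \cite{rozonoer}. Related cost expansions, and spikes chosen from a partition of $[0,T]$, appear in the analysis of successive approximations, see \cite{kss,jx}. Pairing $P$ with a difference of two states is familiar from the study of the value function, see \cite[Chapter 5]{yz} and \cite{sw2}. The $L^6$-estimate follows the fixed point argument of \cite{fht}, where $l_x$ and $h_x$ are bounded and $x_0\in L^r$ for some $r>8$. In other settings, the second order adjoint state has been described as a bilinear form \cite{dm,fht}, as a transposition solution \cite{lz}, or by a conditionally expected integral equation \cite{lt}. Those results do not give the backward SPDE of \cite{sw}.

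Section \ref{notation} fixes the setting, and Section \ref{spike} contains the $L^6$-estimate. We solve the adjoint equations in Section \ref{adjoint} and expand the cost in Section \ref{expansion}. The maximum principle is stated and proved in Section \ref{main}.

\section{Notation and Assumptions}\label{notation}

Let $\Lambda=(0,L)$ and $T>0$. All processes are taken to be progressively measurable.

\begin{assumption}\label{ass}
\begin{enumerate}[label={(A\arabic*)}]
\item $W$ is a cylindrical Wiener process on a separable Hilbert space $\Xi$, defined on a filtered probability space $(\Omega,\cF,(\cF_t),\mathbb P)$ with the usual conditions. Every real square-integrable martingale is its initial value plus a stochastic integral with respect to $W$.
\item $U\neq\emptyset$ is a subset of a separable Banach space $\mathcal U$. The admissible controls are the $U$-valued processes $u$ with $\sup_t\E\|u_t\|_{\mathcal U}^k<\infty$ for all $k\in\mathbb N$.
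\item The maps $b,l:\R\times U\to\R$, $\sigma:\R\times U\to L_2(\Xi,\R)$ and $h:\R\to\R$ are continuous, and of class $C^2$ in $x\in\R$. The derivatives $b_x,\sigma_x,b_{xx},\sigma_{xx},l_{xx},h_{xx}$ are bounded, and $|b|+|\sigma|+|l_x|+|h_x|\le C(1+|x|+\|u\|_{\mathcal U})$.
\item $x_0\in L^2(\Lambda)$.
\end{enumerate}
\end{assumption}

These are the assumptions of \cite{sw}. The representation property in (A1) holds for the augmented filtration of $W$. It is implicit in \cite{sw}, where it is needed to solve the adjoint equations, and the theorem is false without it (Remark \ref{filtration}).

Let $\cO$ be $\Lambda$ or $\Lambda^2$. Here and below, $L_2$ denotes Hilbert--Schmidt operators. We identify $L_2(\Xi,\R)$ with $\Xi$, whose inner product is written as a dot, and $L_2(\Xi,L^2(\cO))$ with $L^2(\cO;\Xi)$. The symbols $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\cO)$ or $L^2(\cO;\Xi)$, and the bracket also denotes the duality of $H^{-1}(\cO)$ and $H^1_0(\cO)$. We put $(f\otimes g)(\lambda,\mu):=f(\lambda)g(\mu)$, using the inner product if both factors are $\Xi$-valued. Thus $\|f\otimes g\|\le\|f\|\|g\|$. For a Hilbert space $X$, we write $\LL(X)$ and $\CC(X)$ for the progressively measurable elements of $L^2([0,T]\times\Omega;X)$ and $L^2(\Omega;C([0,T];X))$.

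On $\Lambda$, the Dirichlet eigenfunctions of $-\Delta$ are $e_j(\lambda)=\sqrt{2/L}\sin(j\pi\lambda/L)$, with eigenvalues $\alpha_j=(j\pi/L)^2$. On $\Lambda^2$, they are $e_{jk}=e_j\otimes e_k$, with eigenvalues $\alpha_{jk}=\alpha_j+\alpha_k$. Let $i$ stand for $j$ or $jk$, and let $f^i:=\langle f,e_i\rangle$. Then
\[
\|f\|_{H^1_0}^2=\|\nabla f\|^2=\sum_i\alpha_i|f^i|^2,\qquad \|f\|_{H^{-1}}^2=\sum_i\alpha_i^{-1}|f^i|^2 .
\]
The heat semigroup $(S_tf)^i=e^{-\alpha_it}f^i$ is strongly continuous and contractive on $H^{-1}(\cO)$. It has a non-negative kernel and is contractive on $L^r(\cO)$ and $L^r(\cO;\Xi)$ for $1\le r\le\infty$.

For each admissible $u$, equation \eqref{state} has a unique variational solution $x^u\in\LL(H^1_0(\Lambda))\cap\CC(L^2(\Lambda))$, see \cite[Theorem 4.2.4]{lr}. We fix an optimal pair $(\bar x,\bar u)$; as usual, this includes that its cost is finite. A bar on a coefficient means evaluation along this pair, as in $\bar b_x=b_x(\bar x_t(\lambda),\bar u_t)$ and $\bar h_{xx}=h_{xx}(\bar x_T(\lambda))$.

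\section{Spike Variation}\label{spike}

Fix $v\in U$ and a progressively measurable set $A\subset[0,T]\times\Omega$ on which $\|\bar x_t\|_{L^\infty}+\|\bar u_t\|_{\mathcal U}$ is bounded. For an interval $I\subset[0,T]$ of length $\varepsilon$, define the admissible control
\[
u:=\begin{cases}v&\text{on }A_I:=A\cap(I\times\Omega),\\ \bar u&\text{elsewhere.}\end{cases}
\]
Constants $C$ may depend on $v$ and $A$, but never on $I$. The increment $y:=x^u-\bar x$ solves
\begin{equation}\label{y}
\mathrm{d}y_t=[\Delta y_t+B_t]\dd t+\Sigma_t\dd W_t,\qquad y_0=0,
\end{equation}
where $B:=b(\bar x+y,u)-\bar b$ and $\Sigma:=\sigma(\bar x+y,u)-\bar\sigma$. By (A3) and the choice of $A$, we have the pointwise bound
\begin{equation}\label{BSigma}
|B|+|\Sigma|\le C(|y|+\one_{A_I}).
\end{equation}

\begin{lemma}\label{six}
We have $\sup_{t\in[0,T]}\E\|y_t\|_{L^6(\Lambda)}^6\le C\varepsilon^3$.
\end{lemma}

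\begin{proof}
Variation of constants in each coefficient $y^j$ shows that $y$ is the mild solution of \eqref{y}. Since $b$ and $\sigma$ are Lipschitz in $x$, $y_t$ is the limit in $L^2(\Omega\times\Lambda)$ of the Picard iterates
\[
y^{(0)}=0,\qquad y^{(n+1)}_t=\int_0^tS_{t-s}B^{(n)}_s\dd s+\int_0^tS_{t-s}\Sigma^{(n)}_s\dd W_s .
\]
Here $B^{(n)}$ and $\Sigma^{(n)}$ are defined with $y^{(n)}$ in place of $y$, and they satisfy the corresponding bound \eqref{BSigma}. Let $\|\cdot\|_6$ be the $L^6$-norm on $\Omega\times\Lambda$. Fix $t$, apply the Burkholder--Davis--Gundy inequality at almost every $\lambda$, and then use Minkowski's inequality and the contractivity of $S$ on $L^6$. This gives
\[
\|y^{(n+1)}_t\|_6^2\le C\int_0^t\big(\|B^{(n)}_s\|_6^2+\|\Sigma^{(n)}_s\|_6^2\big)\dd s\le C_0\Big(\varepsilon+\int_0^t\|y^{(n)}_s\|_6^2\dd s\Big).
\]
By induction, $\|y^{(n)}_t\|_6^2\le C_0\varepsilon e^{C_0t}$ for all $n$. Fatou's lemma yields the same bound for $y_t$.
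\end{proof}

\section{Adjoint Equations}\label{adjoint}

We read an equation $\mathrm{d}z=-[\Delta z+f]\dd t+Z\dd W$ on $\cO$ coefficientwise:
\begin{equation}\label{coefficientwise}
\mathrm{d}z^i_t=[\alpha_iz^i_t-f^i_t]\dd t+Z^i_t\dd W_t\qquad\text{for all }i.
\end{equation}
In all cases below, $z\in\LL(L^2)\cap\CC(H^{-1})$, $f\in\LL(H^{-1})$ and $Z\in\LL(L_2(\Xi,H^{-1}))$. By density, the integrated equation then holds in the dual of the domain of $\Delta$, and hence in $H^{-2}(\cO)$, as required in \cite{sw}. If $z\in\LL(H^1_0)$, it holds in $H^{-1}(\cO)$.

\subsection{First Order Adjoint Equation}

The following lemma is classical, see \cite{bensoussan}. We include a proof for completeness.

\begin{lemma}\label{linear}
Let $a$ and $c$ be bounded, progressively measurable random fields on $\cO$, with values in $\R$ and $\Xi$. Let $f\in\LL(H^{-1}(\cO))$ and $\zeta\in L^2(\Omega,\cF_T;L^2(\cO))$. Then
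\[
\mathrm{d}z=-[\Delta z+az+c\cdot Z+f]\dd t+Z\dd W,\qquad z_T=\zeta,
\]
has a solution with $z\in\LL(H^1_0(\cO))\cap\CC(L^2(\cO))$ and $Z\in\LL(L^2(\cO;\Xi))$.
\end{lemma}

\begin{proof}
Suppose first that $a=0$ and $c=0$, and set
\[
z^i_t:=\E\Big[e^{-\alpha_i(T-t)}\zeta^i+\int_t^Te^{-\alpha_i(s-t)}f^i_s\dd s\Bigm|\cF_t\Big].
\]
Martingale representation provides $Z^i$ satisfying \eqref{coefficientwise}. By the inequalities of Doob and Cauchy--Schwarz,
\[
\E\sup_t|z^i_t|^2\le C\,\E\Big[|\zeta^i|^2+\alpha_i^{-1}\int_0^T|f^i_t|^2\dd t\Big].
\]
For $\kappa\ge0$, It\^o's formula for $e^{\kappa t}|z^i_t|^2$ and Young's inequality give
\begin{equation}\label{energy}
\E\int_0^Te^{\kappa t}\big(\alpha_i|z^i_t|^2+|Z^i_t|^2\big)\dd t\le e^{\kappa T}\E|\zeta^i|^2+\frac1{\kappa+\alpha_i}\E\int_0^Te^{\kappa t}|f^i_t|^2\dd t .
\end{equation}
Both bounds are summable in $i$, so $\sum_iz^ie_i$ and $\sum_iZ^ie_i$ converge in the stated spaces.

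In general, map $(z',Z')\in\LL(H^1_0)\times\LL(L^2(\cO;\Xi))$ to the solution just constructed for the source $az'+c\cdot Z'+f$. By \eqref{energy}, this map has Lipschitz constant at most $C\kappa^{-1/2}$ in the norm with weight $e^{\kappa t}$. For large $\kappa$, it has a fixed point.
\end{proof}

Taking $\cO=\Lambda$, we obtain a solution $(p,q)$ of
\begin{equation}\label{first}
\mathrm{d}p=-[\Delta p+\bar b_xp+\bar\sigma_x\cdot q+\bar l_x]\dd t+q\dd W,\qquad p_T=\bar h_x .
\end{equation}
For $x\in\R$ and $v\in U$, define the random fields
\[
G(x,v):=l(x,v)+p\,b(x,v)+q\cdot\sigma(x,v),\qquad \Theta:=1+|p|+|q|\in\LL(L^2(\Lambda)).
\]
The drift in \eqref{first} is then $-[\Delta p+\bar G_x]$, and $|G_{xx}|\le C\Theta$.

\subsection{Second Order Adjoint Equation}

If $w\in C^1(\overline{\Lambda^2})$ vanishes on the boundary, then $|w(\lambda,\lambda)|^2\le L\int_\Lambda|\partial_\mu w(\lambda,\mu)|^2\dd\mu$. Restriction to the diagonal therefore extends to a bounded operator $\delta:H^1_0(\Lambda^2)\to L^2(\Lambda)$. Its adjoint $\delta^*:L^2(\Lambda)\to H^{-1}(\Lambda^2)$ has coefficients $(\delta^*f)^{jk}=\int_\Lambda fe_je_k\dd\lambda$. From now on, $a$ and $c$ denote the bounded fields
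\[
a(\lambda,\mu):=\bar b_x(\lambda)+\bar b_x(\mu)+\bar\sigma_x(\lambda)\cdot\bar\sigma_x(\mu),\qquad c(\lambda,\mu):=\bar\sigma_x(\lambda)+\bar\sigma_x(\mu).
\]
Since $\bar G_{xx}=\bar l_{xx}+\bar b_{xx}p+\bar\sigma_{xx}\cdot q$, the second order adjoint equation of \cite{sw} reads
\begin{equation}\label{second}
\mathrm{d}P=-[\Delta P+aP+c\cdot Q+\delta^*\bar G_{xx}]\dd t+Q\dd W,\qquad P_T=\delta^*\bar h_{xx}.
\end{equation}
To solve it, we need two bounds on the operators $K_t:=S_t\delta^*$.

\begin{lemma}\label{kernel}
Let $t>0$, and let $f\in L^2(\Lambda)$ or $f\in L^2(\Lambda;\Xi)$. With $C$ depending only on $L$:
\begin{enumerate}[label={(\roman*)}]
\item $\|K_tf\|\le Ct^{-1/4}\|f\|$.
\item If $g:\Lambda^2\to\R$ is measurable and $|g|\le|K_tf|$, then $\|g\|_{H^{-1}}\le C\|f\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parseval's identity in the index $k$ gives (i):
\[
\|K_tf\|^2=\sum_{j,k}e^{-2\alpha_{jk}t}\Big|\int_\Lambda fe_je_k\dd\lambda\Big|^2\le\sum_je^{-2\alpha_jt}\|fe_j\|^2\le\frac2L\|f\|^2\sum_je^{-2\alpha_jt}\le\frac{C\|f\|^2}{\sqrt t}.
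\]
Let $\Gamma_t\ge0$ be the heat kernel of $\Lambda$. Comparing coefficients, we find
\[
K_tf(\lambda,\mu)=\int_\Lambda\Gamma_t(\lambda,\nu)\Gamma_t(\mu,\nu)f(\nu)\dd\nu,
\]
so $|K_tf|\le K_t|f|$. If $w\in H^1_0(\Lambda^2)$, then $|w|$ belongs to $H^1_0(\Lambda^2)$ and has the same norm. Hence
\[
|\langle g,w\rangle|\le\big\langle K_t|f|,|w|\big\rangle\le\big\|\delta^*|f|\big\|_{H^{-1}}\|w\|_{H^1_0}\le C\|f\|\|w\|_{H^1_0},
\]
which is (ii).
\end{proof}

Multiplication by a bounded function does not act on $H^{-1}$ in general. Part (ii) is what allows us to control the product $c\cdot Q$.

\begin{proposition}\label{existence}
Equation \eqref{second} has a solution with
\[
P\in\LL(L^2(\Lambda^2))\cap\CC(H^{-1}(\Lambda^2)),\qquad Q\in\LL(L_2(\Xi,H^{-1}(\Lambda^2))).
\]
Moreover, $Q_t\in L^2(\Lambda^2;\Xi)$ for almost all $(t,\omega)$, $c\cdot Q\in\LL(H^{-1}(\Lambda^2))$, and
\begin{equation}\label{Lone}
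\int_0^T\big(\E\|P_t\|^2+\E\|Q_t\|^2\big)^{1/2}\dd t<\infty .
\end{equation}
\end{proposition}

\begin{proof}
Martingale representation, applied to each coefficient, gives
\[
m_t:=\E[\bar h_{xx}\mid\cF_t]=m_0+\int_0^t\gamma_s\dd W_s,\qquad m\in\CC(L^2(\Lambda)),\quad\gamma\in\LL(L^2(\Lambda;\Xi)).
\]
Set $P^\circ_t:=K_{T-t}m_t$ and $Q^\circ_t:=K_{T-t}\gamma_t$. The coefficients of $P^\circ_t$ are $e^{-\alpha_{jk}(T-t)}\langle m_t,e_je_k\rangle$, so
\[
\mathrm{d}P^\circ=-\Delta P^\circ\dd t+Q^\circ\dd W,\qquad P^\circ_T=\delta^*\bar h_{xx}.
\]
The operators $K_t:L^2(\Lambda)\to H^{-1}(\Lambda^2)$, $t\ge0$, are uniformly bounded and strongly continuous. Thus $P^\circ\in\CC(H^{-1})$ and $Q^\circ\in\LL(L_2(\Xi,H^{-1}))$. By Lemma \ref{kernel}(i), $P^\circ\in\LL(L^2)$ and
\[
\int_0^T\big(\E\|Q^\circ_t\|^2\big)^{1/2}\dd t\le C\Big(\int_0^T(T-t)^{-1/2}\dd t\Big)^{1/2}\Big(\E\int_0^T\|\gamma_t\|^2\dd t\Big)^{1/2}<\infty .
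\]
By Lemma \ref{kernel}(ii), $\|c\cdot Q^\circ_t\|_{H^{-1}}\le C\|\gamma_t\|$. Therefore
\[
f:=aP^\circ+c\cdot Q^\circ+\delta^*\bar G_{xx}\in\LL(H^{-1}(\Lambda^2)).
\]
Let $(z,Z)$ be given by Lemma \ref{linear} on $\Lambda^2$, with this source and $\zeta=0$. Then $(P,Q):=(P^\circ+z,Q^\circ+Z)$ has all the stated properties.
\end{proof}

\section{Expansion of the Cost}\label{expansion}

We return to the spike variation of Section \ref{spike}. Put $\varphi:=B-\bar b_xy$, $\psi:=\Sigma-\bar\sigma_xy$, and
\begin{align*}
\Phi&:=\varphi\otimes y+y\otimes\varphi+\psi\otimes(\bar\sigma_xy)+(\bar\sigma_xy)\otimes\psi+\psi\otimes\psi,\\
\Psi&:=\psi\otimes y+y\otimes\psi .
\end{align*}

\subsection{Adjoint State Properties}

\begin{proposition}\label{duality}
The following identities hold:
\begin{align}
\E\langle\bar h_x,y_T\rangle+\E\int_0^T\langle\bar G_x,y\rangle\dd t&=\E\int_0^T\big(\langle p,B\rangle+\langle q,\Sigma\rangle\big)\dd t,\label{dual1}\\
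\E\langle\bar h_{xx},y_T^2\rangle+\E\int_0^T\langle\bar G_{xx},y^2\rangle\dd t&=\E\int_0^T\big(\langle P,\Phi\rangle+\langle Q,\Psi\rangle\big)\dd t.\label{dual2}
\end{align}
Here $y^2$ is the pointwise square.
\end{proposition}

\begin{proof}
We use the product rule for real It\^o processes. If both factors have square-integrable initial values, drifts and diffusion coefficients, the stochastic integrals in this rule have mean zero.

We have $\mathrm{d}y^j=[-\alpha_jy^j+B^j]\dd t+\Sigma^j\dd W$. In the differential of $p^jy^j$, the terms containing $\alpha_j$ cancel. Taking expectations and summing over $j$ gives \eqref{dual1}.

Next, the coefficients $Y^{jk}=y^jy^k$ of $Y:=y\otimes y$ satisfy
\[
\mathrm{d}Y^{jk}=\big[-\alpha_{jk}Y^{jk}+(aY+\Phi)^{jk}\big]\dd t+(cY+\Psi)^{jk}\dd W,
\]
because $aY+\Phi=B\otimes y+y\otimes B+\Sigma\otimes\Sigma$ and $cY+\Psi=\Sigma\otimes y+y\otimes\Sigma$. By \eqref{BSigma}, $\|Y\|+\|\Phi\|+\|\Psi\|\le C(1+\|y\|^2)$, which is bounded in $L^2(\Omega)$, uniformly in $t$, by Lemma \ref{six}. In the differential of $P^{jk}Y^{jk}$, the terms containing $\alpha_{jk}$ cancel. Take expectations, sum over $j,k\le n$, and write $\pi_ny:=\sum_{j\le n}y^je_j$. The result is
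\begin{multline*}
\E\langle\bar h_{xx},(\pi_ny_T)^2\rangle+\E\int_0^T\langle\bar G_{xx},(\pi_ny)^2\rangle\dd t\\
=\E\int_0^T\sum_{j,k\le n}\Big[P^{jk}(aY+\Phi)^{jk}+Q^{jk}\cdot(cY+\Psi)^{jk}-(aP+c\cdot Q)^{jk}Y^{jk}\Big]\dd t .
\end{multline*}
Let $n\to\infty$. The sum is bounded by $C(\|P\|+\|Q\|)(1+\|y\|^2)$, which is integrable by \eqref{Lone}. By Parseval's identity, it tends to $\langle P,\Phi\rangle+\langle Q,\Psi\rangle$, since the terms containing $a$ and $c$ cancel in the limit.

On the left, the first term converges because $\bar h_{xx}$ is bounded and $\pi_ny_T\to y_T$ in $L^2(\Omega\times\Lambda)$. As $\bar G_{xx}\in\LL(L^2)$, the second converges if $\pi_ny\to y$ in $L^4([0,T]\times\Omega\times\Lambda)$. For almost all $(t,\omega)$, the function $g_n:=y_t-\pi_ny_t$ lies in $H^1_0(\Lambda)$, and
\[
\|g_n\|_{L^4}^4\le\|g_n\|_{L^\infty}^2\|g_n\|^2\le2\|g_n\|_{H^1_0}\|g_n\|^3 .
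\]
This tends to zero and is dominated by $2\|y_t\|_{H^1_0}\|y_t\|^3$, which is integrable by Lemma \ref{six}. This proves \eqref{dual2}.
\end{proof}

\subsection{The Leading Term}

Let $\hat\sigma_t(v):=\sigma(\bar x_t,v)-\sigma(\bar x_t,\bar u_t)$ and
\[
D_t(v):=\int_\Lambda\big(G(\bar x_t,v)-G(\bar x_t,\bar u_t)\big)\dd\lambda+\frac12\big\langle P_t,\hat\sigma_t(v)\otimes\hat\sigma_t(v)\big\rangle .
\]

\begin{proposition}\label{leading}
Suppose that
\[
N_t:=\|\bar x_t\|_{L^\infty}+\|\bar u_t\|_{\mathcal U}+\|p_t\|+\|q_t\|+\|P_t\|+\|Q_t\|
\]
is bounded on $A$. Then, uniformly over all intervals $I\subset[0,T]$ of length $\varepsilon$,
\[
J(u)-J(\bar u)=\E\int_I\one_AD_t(v)\dd t+o(\varepsilon)\qquad\text{as }\varepsilon\to0.
\]
\end{proposition}

\begin{proof}
Define
\begin{align*}
r&:=G(\bar x+y,u)-\bar G-\bar G_xy-\tfrac12\bar G_{xx}y^2,\\
\tilde r&:=h(\bar x_T+y_T)-\bar h-\bar h_xy_T-\tfrac12\bar h_{xx}y_T^2 .
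\end{align*}
In $J(u)-J(\bar u)$, express the terminal cost through $\tilde r$ and substitute \eqref{dual1} and \eqref{dual2}. This gives the exact formula
\begin{equation}\label{exact}
J(u)-J(\bar u)=\E\int_0^T\Big[\int_\Lambda r\dd\lambda+\frac12\langle P,\Phi\rangle+\frac12\langle Q,\Psi\rangle\Big]\dd t+\E\int_\Lambda\tilde r\dd\lambda .
\end{equation}
Write $\rho_t:=\|y_t\|_{L^6(\Lambda)}$, so that $\E\rho_t^6\le C\varepsilon^3$ by Lemma \ref{six}.

\emph{The integrand on $A_I$.} Here $u=v$, and $\bar x$, $\bar u$ and $\hat\sigma(v)$ are bounded. By (A3),
\[
|\varphi|+|\psi|\le C(1+|y|),\qquad|\psi-\hat\sigma(v)|\le C|y|,\qquad\big|r-(G(\bar x,v)-\bar G)\big|\le C\Theta(|y|+y^2).
\]
The first two bounds imply $\|\Phi-\hat\sigma(v)\otimes\hat\sigma(v)\|+\|\Psi\|\le C(\rho_t+\rho_t^2)$. Since $\|\Theta\|$, $\|P\|$ and $\|Q\|$ are bounded on $A$, the bracket in \eqref{exact} differs from $D_t(v)$ by at most $C(\rho_t+\rho_t^2)$. The integral of this error over $I\times\Omega$ is at most $C\varepsilon^{3/2}$.

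\emph{The terms with $P$ and $Q$ outside $A_I$.} Here $u=\bar u$, so $|\varphi|+|\psi|\le C\min(|y|,y^2)$. Hence $\|\Phi\|+\|\Psi\|\le C\|y\|\|y^2\|\le C\rho_t^3$. By \eqref{Lone}, these terms contribute at most
\[
C\int_0^T\big(\E\|P_t\|^2+\E\|Q_t\|^2\big)^{1/2}\big(\E\rho_t^6\big)^{1/2}\dd t\le C\varepsilon^{3/2}.
\]

\emph{The Taylor remainders.} For $\theta>0$, let $M_\theta:=\sup_{|s|\le\theta}|G_{xx}(\bar x+s,\bar u)-\bar G_{xx}|$. This field does not depend on $I$, is bounded by $C\Theta$, and tends to zero pointwise as $\theta\to0$. Hence $M_\theta\to0$ in $\LL(L^2(\Lambda))$. Outside $A_I$, we apply Taylor's formula and distinguish the cases $|y|\le\theta$ and $|y|>\theta$ to get
\[
|r|\le M_\theta\,y^2+C\theta^{-1}\Theta|y|^3 .
\]
By the Cauchy--Schwarz inequality and Lemma \ref{six}, the integral of the right-hand side over $[0,T]\times\Omega\times\Lambda$ is at most $C\varepsilon\|M_\theta\|_{\LL(L^2)}+C\theta^{-1}\varepsilon^{3/2}$. For $\theta=\varepsilon^{1/4}$, this is $o(\varepsilon)$. The same argument on $\Omega\times\Lambda$, with $h$ in place of $G$ and $1$ in place of $\Theta$, gives $\E\int_\Lambda|\tilde r|\dd\lambda=o(\varepsilon)$.
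\end{proof}

\section{Main Result}\label{main}

For $x,p\in L^2(\Lambda)$, $v\in U$ and $q\in L_2(\Xi,L^2(\Lambda))$, the Hamiltonian is
\[
\mathcal H(x,v,p,q):=\int_\Lambda l(x(\lambda),v)\dd\lambda+\langle p,b(x,v)\rangle+\langle q,\sigma(x,v)\rangle .
\]

\begin{theorem}[Stochastic Maximum Principle, {\cite[Theorem 7.1]{sw}}]\label{smp}
Let Assumption \ref{ass} hold, and let $(\bar x,\bar u)$ be optimal for \eqref{cost} and \eqref{state}. Then the adjoint equations \eqref{first} and \eqref{second} have adapted solutions $(p,q)$ and $(P,Q)$ with
\begin{align*}
p&\in L^2([0,T]\times\Omega;H^1_0(\Lambda))\cap L^2(\Omega;C([0,T];L^2(\Lambda))),\\
q&\in L^2([0,T]\times\Omega;L_2(\Xi,L^2(\Lambda))),\\
P&\in L^2([0,T]\times\Omega;L^2(\Lambda^2))\cap L^2(\Omega;C([0,T];H^{-1}(\Lambda^2))),\\
Q&\in L^2([0,T]\times\Omega;L_2(\Xi,H^{-1}(\Lambda^2))),
\end{align*}
such that, for almost all $(t,\omega)\in[0,T]\times\Omega$ and all $v\in U$,
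\begin{multline}\label{inequality}
\mathcal H(\bar x_t,v,p_t,q_t)-\mathcal H(\bar x_t,\bar u_t,p_t,q_t)\\
+\frac12\Big\langle P_t,\big(\sigma(\bar x_t,v)-\sigma(\bar x_t,\bar u_t)\big)\otimes\big(\sigma(\bar x_t,v)-\sigma(\bar x_t,\bar u_t)\big)\Big\rangle_{L^2(\Lambda^2)}\ge0 .
\end{multline}
\end{theorem}

\begin{proof}
Lemma \ref{linear} and Proposition \ref{existence} provide the adjoint states, and the left-hand side of \eqref{inequality} is $D_t(v)$. Fix $v\in U$ and $k\in\mathbb N$, and take
\[
A:=\{(t,\omega):D_t(v)<0,\ N_t\le k\}.
\]
Divide $[0,T]$ into $n$ intervals $I$ of equal length. By optimality and Proposition \ref{leading}, each of them satisfies $\E\int_I\one_AD_t(v)\dd t\ge-o(1/n)$, with the same error bound. Summing and letting $n\to\infty$, we obtain $\E\int_0^T\one_AD_t(v)\dd t\ge0$. Thus $A$ is a null set.

By \eqref{Lone} and the inclusion $H^1_0(\Lambda)\subset L^\infty(\Lambda)$, $N_t$ is finite almost everywhere. Letting $k\to\infty$ gives $D_t(v)\ge0$ almost everywhere. Outside one null set, this holds for all $v$ in a countable dense subset of $U$. Finally, $v\mapsto D_t(v)$ is continuous by (A3) and dominated convergence; for the term with $l$, we use $|l(x,v)|\le|l(0,v)|+C|x|(1+|x|+\|v\|_{\mathcal U})$. Hence \eqref{inequality} holds for all $v\in U$.
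\end{proof}

\begin{remark}\label{filtration}
The representation property in (A1) cannot be dropped. Take $U=\{-1,0,1\}$, $x_0=0$, $b=u$, $\sigma=0$, $l=\kappa|u|$ and $h=-x^2/2$. The function $S_t1$ is non-negative and decreases in $t$. A control path with $\int_0^T|u_t|\dd t=\tau$ therefore costs at least
\[
\kappa L\tau-\frac12\Big\|\int_0^\tau S_t1\dd t\Big\|^2,
\]
with equality for $u=\pm\one_{(T-\tau,T]}$. For small $\kappa>0$, this expression attains its minimum over $[0,\infty)$ at some $\tau_*>0$. Let $T>\tau_*$, and enlarge the filtration of $W$ by an independent fair sign $\chi$, revealed at time $T-\tau_*$. Then $\bar u=\chi\one_{(T-\tau_*,T]}$ is optimal. A solution of \eqref{first} would have to satisfy $p_t=-S_{T-t}\E[\bar x_T\mid\cF_t]$, and this process jumps at time $T-\tau_*$.
\end{remark}

\end{document}
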